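\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{One Gadget Is Enough: The Hardness of String Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A $k$-attractor of a string is a set of positions that meets some
  occurrence of each substring of length at most $k$. Kempa and Prezza
  proved that deciding the existence of a $k$-attractor of a given size
  is NP-complete for $k\geq 3$, including unrestricted attractors, and
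  Fuchs and Whittington added the case $k=2$. We give one short proof
  for all these cases. We write each set of a set-cover instance with a
  private symbol between its elements. The resulting string, of length
  $n$, repeats no substring of length two, and for every $k\geq 2$ its
  smallest $k$-attractor has size exactly $n/2$ plus the size of the
  smallest cover. The same identity yields APX-hardness, and
  NP-hardness of approximation within any constant factor below
  $573/572$.
\end{abstract}

\section{Introduction}

Repetitive texts can be compressed in many ways: by Lempel-Ziv parsing,
by grammars, by macro schemes, or by run-length encoding of the
Burrows-Wheeler transform. Kempa and Prezza~\cite{KP18} found an object
common to all of them. Each such representation gives a set of text
positions, of proportional size, that meets an occurrence of every
substring. They called such a set a \emph{string attractor}, and a
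\emph{$k$-attractor} when only substrings of length at most $k$ have to
be met. The size of the smallest attractor has since become a standard
measure of repetitiveness.

This measure is hard to compute. The central complexity theorem
of~\cite{KP18}, Theorem~4.2 there, says that the $k$-attractor problem
is NP-complete for every constant $k\geq 3$, and also for every
non-decreasing unbounded function $k=f(n)$ of the text length, such as
$k=n$. The proof is a reduction from set cover with sets of size at most
$k$. Each element of the universe is encoded by a string of length $k$,
and each set by a gadget containing the encodings of its elements. This
creates many further substrings, so two more families of gadgets are
added to take care of them. One must then show that the cheapest marking
of a set gadget is unique, and examine longer substrings to handle
non-constant $k$.

Kempa, Policriti, Prezza, and Rotenberg~\cite{KPPR18} studied the
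\emph{sharp} variant, in which only substrings of length exactly $k$
count, and showed that it is polynomial for $k=2$. Fuchs and
Whittington~\cite{FW24} showed that the ordinary problem is nevertheless
NP-complete and APX-hard for every $k\geq 2$. Theirs is the simplest
earlier proof that we know. It starts from $(3,B2)$-SAT, the restriction
of 3-SAT in which every literal occurs exactly twice. It builds two
strings per variable and six auxiliary strings, and joins them with
delimiters. Variables are represented by symbols, and clauses by
repeated substrings of length two. A counting argument over the whole
instance, followed by a normalization of the attractor, recovers a
satisfying assignment.

\paragraph{Our Contributions}

We give a new proof of the NP-completeness theorem, for all $k\geq 2$ at
once. The starting point is to let \emph{no} substring of length two
repeat. In such a string the parameter $k$ plays no role: a
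$k$-attractor just has to contain one of every two adjacent positions,
and one occurrence of every symbol. The second requirement is already a
covering constraint, so the elements of a set-cover instance can serve
as symbols, with no encoding. The set $\{c_1,c_2,\dots,c_d\}$ becomes
\[
  a\;\,a\,c_1\;\,a\,c_2\,\cdots\,a\,c_d\;\,\$,
\]
where $a$ and $\$$ are used for no other set. This is the only gadget,
and its analysis is a parity argument. The reduction accepts arbitrary
set-cover instances, does not depend on $k$, and needs no auxiliary
strings and no normalization of attractors. The only outside fact used
is the NP-hardness of set cover.

Since the optimum is preserved up to a known additive term, we also
recover the APX-completeness theorem of~\cite{KP18}, and raise the
inapproximability factor given there from $11809/11808$ to $573/572$. We
do not revisit the results of~\cite{KP18} on compressors and random
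access.

Several ingredients come from earlier work. The plan of giving each set
a gadget with a cheap marking, and a marking with one more position that
also covers the set's elements, is that of Kempa and
Prezza~\cite{KP18}. The use of single symbols as constraints, of unique
delimiters, and of two alternating markings of a gadget all appear in
Fuchs and Whittington~\cite{FW24}, the work closest to ours. In graph
language, our attractors are the vertex covers of a vertex-colored path
that use every color. The analogous problem for dominating sets is
APX-hard on paths, as shown by Angl\`es d'Auriac et al.~\cite{Trop15}.
What we add is the restriction to strings without repeated pairs, and a
gadget that works under this restriction.

\section{Preliminaries}

For a string $T$ of length $n$, we write $T[i..j]$ for the substring
occupying the positions $i,\dots,j$. Substrings are non-empty. As
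in~\cite{KP18,FW24}, the alphabet is part of the input.

An instance of \textsc{SetCover} consists of an integer $p$ and a list
$C=(C_1,\dots,C_m)$ of non-empty finite sets, not necessarily distinct,
with union $\mathcal U$. A \emph{cover} is a set
$I\subseteq\{1,\dots,m\}$ such that $\bigcup_{i\in I}C_i=\mathcal U$,
and $\opt(C)$ is the smallest size of a cover. Deciding whether
$\opt(C)\leq p$ is NP-complete~\cite{Karp72}.

\section{String Attractors}

\begin{definition}[\cite{KP18}]
  Let $T$ have length $n$. A set $\Gamma\subseteq\{1,\dots,n\}$ is a
  \emph{$k$-attractor} of $T$ if each substring of length at most $k$
  has an occurrence containing a position of $\Gamma$. A \emph{string
  attractor} is an $n$-attractor. The smallest size of a $k$-attractor
  of $T$ is denoted by $\gamma_k^*(T)$.
\end{definition}

For the strings that we will build, this definition takes a very simple
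form.

\begin{lemma}\label{lem:pairs}
  Suppose that no substring of length two occurs twice in $T$, and let
  $k\geq 2$. A set $\Gamma$ of positions is a $k$-attractor of $T$ if
  and only if
  \begin{enumerate}
    \item[(A)] $\Gamma$ contains at least one of every two adjacent
      positions, and
    \item[(B)] every symbol of $T$ occurs at some position of $\Gamma$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Condition (B) is the attractor property for substrings of length one.
  Condition (A) is the attractor property for substrings of length two,
  since each has only one occurrence. Any occurrence of a longer
  substring contains two adjacent positions, so under (A) it contains a
  position of $\Gamma$.
\end{proof}

\section{Computational Complexity}

The problem \textsc{$k$-Attractor} asks, given $T$ and $p$, whether
$\gamma_k^*(T)\leq p$. The problem \textsc{Minimum-$k$-Attractor} asks
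for a smallest $k$-attractor of $T$.

We allow $k$ to be any function $f(n)$ of the text length with
$f(n)\geq 2$ for all sufficiently large $n$, and call such a $k$
\emph{admissible}. This includes all constants $k\geq 2$, the case
$k=n$, and all non-decreasing unbounded functions. For membership in NP,
and only there, we make the usual assumption that $f(n)$ can be
evaluated in time polynomial in $n$.

We now describe the reduction. Let $C=(C_1,\dots,C_m)$ be a list of sets
as above, with $C_i=\{c_{i,1},\dots,c_{i,n_i}\}$ and $n_i=|C_i|\geq 1$.
The alphabet consists of $\mathcal U$ and $2m$ new symbols
$a_1,\dots,a_m,\$_1,\dots,\$_m$. Define
\[
  S_i=a_i\;(a_i\,c_{i,1})\,(a_i\,c_{i,2})\cdots(a_i\,c_{i,n_i})\;\$_i,
  \qquad
  T_C=S_1S_2\cdots S_m,
\]
where the parentheses only show the grouping. We refer to the positions
of $S_i$ by their \emph{offsets} $1,\dots,2n_i+2$. The elements of $C_i$
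are at odd offsets, $a_i$ is at offsets $1$ and $2$ (among others), and
$\$_i$ is at the last offset, which is even.

Taking the even offsets of $S_i$ will mean leaving $C_i$ out of the
cover. Taking the odd offsets will mean including it, and this costs one
more position because $\$_i$ has to be taken in any case.

\begin{example}
  Let $C=(\{1,2\},\{2,3\},\{3,4\})$. The smallest cover uses the first
  and the third set. The string $T_C$ has length $18$, and the
  corresponding attractor, of size $18/2+2=11$, is underlined:
  \[
    \underline{a_1}\;a_1\;\underline{1}\;a_1\;\underline{2}\;\underline{\$_1}
    \quad
    a_2\;\underline{a_2}\;2\;\underline{a_2}\;3\;\underline{\$_2}
    \quad
    \underline{a_3}\;a_3\;\underline{3}\;a_3\;\underline{4}\;\underline{\$_3}.
  \]
\end{example}

\begin{lemma}\label{lem:reduction}
  Let $n=|T_C|$. For every $k\geq 2$,
  \[
    \gamma_k^*(T_C)=n/2+\opt(C).
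  \]
  Moreover, from any $k$-attractor $\Gamma$ of $T_C$ one can compute in
  polynomial time a cover of size at most $|\Gamma|-n/2$.
\end{lemma}
\begin{proof}
  The substrings of length two that start in $S_i$ are, one for each
  starting position,
  \[
    a_ia_i,\qquad
    a_ic_{i,j}\ \ (j\leq n_i),\qquad
    c_{i,j}a_i\ \ (j<n_i),\qquad
    c_{i,n_i}\$_i,\qquad
    \$_ia_{i+1}\ \ (\text{if }i<m).
  \]
  These are pairwise distinct over all $i$ and $j$, because the symbols
  $a_i,\$_i$ are new and the elements of each set are distinct. Hence
  Lemma~\ref{lem:pairs} applies.

  \smallskip
  ``$(\leq)$'' Let $I$ be a cover. For $i\notin I$, put the even offsets
  of $S_i$ in $\Gamma$. For $i\in I$, put the odd offsets of $S_i$ and
  its last offset in $\Gamma$. Then $|\Gamma|=n/2+|I|$. In each $S_i$ we
  took all offsets of one parity and the last offset, so (A) holds. We
  took $\$_i$ and one of the first two occurrences of $a_i$. We also
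  took an occurrence of every element of
  $\bigcup_{i\in I}C_i=\mathcal U$. So (B) holds.

  \smallskip
  ``$(\geq)$'' Let $\Gamma$ be a $k$-attractor, and let $I$ be the set
  of indices $i$ such that $\Gamma$ contains an odd offset of $S_i$. By
  (B), each element of $\mathcal U$ occurs at a position of $\Gamma$.
  This position is an odd offset of some $S_i$ with $C_i$ containing
  that element. Thus $I$ is a cover.

  Fix $i$ and any odd offset $q$ of $S_i$. Among the offsets
  $1,\dots,2n_i+1$, an even number lie on each side of $q$, so those
  other than $q$ split into $n_i$ disjoint adjacent pairs. By (A),
  $\Gamma$ meets each pair. By (B), it contains the only occurrence of
  $\$_i$. So $\Gamma$ contains at least $n_i+1=|S_i|/2$ offsets of $S_i$
  other than $q$. If $i\in I$, we can choose $q$ in $\Gamma$, which
  gives one more. Summing over $i$ yields $|\Gamma|\geq n/2+|I|$.
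\end{proof}

\begin{theorem}\label{thm:npc}
  \textsc{$k$-Attractor} is NP-complete for every admissible $k$. In
  particular, it is NP-complete for every constant $k\geq 2$ and for
  $k=n$.
\end{theorem}
\begin{proof}
  A proposed attractor can be verified in polynomial time by comparing
  all pairs of intervals, so the problem is in NP. For hardness, let
  $k=f(n)$, and let $n_0$ be a constant such that $f(n)\geq 2$ for
  $n\geq n_0$. Given an instance $\langle C,p\rangle$ of
  \textsc{SetCover}, append copies of $C_1$ to the list until
  $|T_C|\geq n_0$. This does not change $\opt(C)$. The string $T_C$ can
  be written down in polynomial time, and by Lemma~\ref{lem:reduction}
  we have $\opt(C)\leq p$ if and only if
  $\gamma_k^*(T_C)\leq |T_C|/2+p$.
\end{proof}

This completes the proof of the main theorem. To obtain hardness of
approximation we follow~\cite{KP18} and apply the reduction to vertex
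cover in graphs of bounded degree. We use two published results.
Minimum vertex cover is APX-complete on graphs of maximum degree at most
three~\cite{AK00}. On $4$-regular graphs, it is NP-hard to approximate
within any constant factor smaller than
$53/52$~\cite[Cor.~18]{CC06}.\footnote{Shibata and Bannai~\cite{SB26}
use the latter result to prove the inapproximability of another
repetitiveness measure.}

Let $G=(V,E)$ be a graph without isolated vertices, and let $\tau$ be
the size of its smallest vertex cover. Let $C$ list, for each vertex,
the set of its incident edges. Then the covers of $C$ are the vertex
covers of $G$, and $n/2=|V|+2|E|$ for $n=|T_C|$. Suppose that $k\geq 2$
and $n/2\leq c\tau$, so that $\gamma_k^*(T_C)\leq(c+1)\tau$.
Lemma~\ref{lem:reduction} turns a $k$-attractor of size at most
$(1+\delta)\gamma_k^*(T_C)$ into a vertex cover of size at most
\begin{equation}\label{eq:ratio}
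  (1+\delta)\gamma_k^*(T_C)-n/2
  \;=\;\tau+\delta\,\gamma_k^*(T_C)
  \;\leq\;\bigl(1+(c+1)\delta\bigr)\,\tau .
\end{equation}

\begin{theorem}\label{thm:apx}
  \textsc{Minimum-$k$-Attractor} is APX-complete for every constant
  $k\geq 2$.
\end{theorem}
\begin{proof}
  Choose one position in one occurrence of each distinct substring of
  length at most $k$. This gives a $k$-attractor. A position lies in at
  most $k(k+1)/2$ intervals of length at most $k$, so the number of
  these substrings is at most $k(k+1)/2$ times the optimum. Hence the
  problem is in APX.

  For hardness, let $G$ have maximum degree at most three, and delete
  its isolated vertices. Then $|V|\leq 2|E|$ and $|E|\leq 3\tau$, so
  \eqref{eq:ratio} holds with $c=12$. A $(1+\delta)$-approximation of
  the smallest $k$-attractor therefore gives a
  $(1+13\delta)$-approximation of the smallest vertex cover.
\end{proof}

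\begin{corollary}
  For every admissible $k$ and every constant $\delta$ with
  $0\leq\delta<1/572$, it is NP-hard to approximate
  \textsc{Minimum-$k$-Attractor} within a factor of $1+\delta$.
\end{corollary}
\begin{proof}
  Let $G$ be $4$-regular. Graphs of bounded size can be solved directly,
  so we may assume that $f(|T_C|)\geq 2$, where $k=f(n)$. We have
  $|V|=|E|/2$ and $|E|\leq 4\tau$, so \eqref{eq:ratio} holds with
  $c=10$. The resulting ratio for vertex cover is $1+11\delta<53/52$.
\end{proof}

\section{Conclusions}

Finding a smallest attractor is hard already for strings in which
nothing longer than a single symbol repeats. On these strings the
$k$-attractors are the same for all $k\geq 2$, and the alternation of
odd and even positions suffices to simulate set cover.

The construction has two limitations. First, it needs a growing
alphabet. For constant $k$ this is unavoidable unless P=NP, since the
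problem is then polynomial on any fixed alphabet~\cite{KPPR18}. Second,
by condition (A), every attractor of a string without repeated pairs
contains at least $\lfloor n/2\rfloor$ positions, so these strings admit
a trivial constant-factor approximation. Hardness for $k=n$ on a fixed
alphabet, and super-constant inapproximability, would both require
strings with longer repetitions.

\end{document}
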